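\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frs}{\mathfrak s}
\newcommand{\ga}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Positive Formulas for the Equivariant Classes of\\ Symmetric Subgroup Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every symmetric pair $(G,K)$, classical or exceptional, we give a subtraction-free formula for the torus-equivariant Schubert expansion of every $K$-orbit closure on $G/B$. Its terms are rational functions. When $G$ has type $A$, $B$ or $C$, and when the pair is Hermitian, we also give a rule whose terms are products of positive roots with positive integer coefficients. Along the way we obtain a closed formula and a Pieri rule for the orbit closures of $S(O(p)\times O(q))$, with $p+q$ odd, and of $Sp(2p)\times Sp(2q)$.

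\medskip\noindent
\textsc{Index words:} Equivariant cohomology, Flag variety, Symmetric subgroup, Graham positivity, Clan
\end{abstract}

\section{Introduction and Preliminaries}

Suppose that $\theta$ is an involution of a connected complex reductive group $G$, preserving a maximal torus $T$ and a Borel subgroup $B\supseteq T$. Let $K$ be an open subgroup of $G^\theta$, and let $S=(T^\theta)^0$. Each $K$-orbit closure $Y$ on $X=G/B$ has a class in $H_S^*(X)$, and hence an expansion in Schubert classes,
\[ [Y]=\sum_{w\in W}c_w(Y)\,[X^w],\qquad c_w(Y)\in H_S^*(\mathrm{pt}). \]

For classical $G$, Wyser \cite{Wy} found formulas for the classes of the closed orbits, one pair at a time. The other classes follow from these by divided differences, a process which involves cancellation. Brion \cite{Br} gave a positive rule for the coefficients $c_w(Y)$ of degree zero. By Graham's theorem \cite{Gr}, one expects a positive rule for all of them.

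Wyser and Yong constructed well-behaved polynomial representatives in type $A$ \cite{WY1,WY2}, and asked for such a rule when $K=GL(p)\times GL(q)$. Chen, Fan, Xiong and Yao \cite{CFXY} found one. For $O(n)$ and $Sp(2n)$ in type $A$, Hamaker, Marberg and Pawlowski obtained transition formulas and positive monomial expansions \cite{HMP1,HMP2}. Marberg and Pawlowski \cite{MP2} have recently studied non-equivariant representatives for all classical pairs, with explicit formulas for noncrossing clans. We prove the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every symmetric pair and every $\theta$-stable $B$, each $c_w(Y)$ is an explicit subtraction-free sum over chains of orbit closures.
\item Suppose that $G$ is simple, and that either $G$ has type $A$, $B$ or $C$, or $(G,K)$ is Hermitian, or $(G,K)$ is $(E_6,F_4)$ or $(SO(2n),SO(p)\times SO(2n-p))$ with $p\in\{1,3\}$. In type $B$ take $K=S(O(p)\times O(q))$, as in \cite{Wy}. Then, for an explicit choice of $B$, each $c_w(Y)$ is an explicit sum of products of restricted positive roots, with positive integer coefficients. In type $B$, and for $K=Sp(2p)\times Sp(2q)$, every $\theta$-stable $B$ is allowed.
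\end{enumerate}
\end{theorem}

The formulas are obtained in two steps. Equation \eqref{eq:expansion} below reduces the problem to computing restrictions at one fixed point. These are computed for part (1) in Theorem \ref{thm:chains}, and for part (2) in Theorems \ref{thm:herm}, \ref{thm:unequal} and \ref{thm:BC}. Part (2) does not cover every pair. Section \ref{sec:rest} lists those for which we have only part (1).

\subsection{Notation}
We use the conventions of \cite{Wy}. The roots of $B$ are negative, $X^w$ is the Schubert variety of codimension $\ell(w)$ for the opposite Borel subgroup, and $\rho:\frt^*\to\frs^*$ is restriction. A weight $\lambda$ also denotes the $K$-equivariant class on $X$ whose restriction at $wB$ is $\lambda|_w=\rho(w\lambda)$. We write $\delta$ and $\delta^\vee$ for the half-sums of the positive roots and coroots. Since $\delta^\vee\in\frs$, no nonempty sum of positive roots restricts to zero. Cohomology has complex coefficients.

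\subsection{The weak order and Schubert coefficients}
For a simple root $\ga$, let $\pi_\ga:X\to G/P_\ga$ be the projection. We call its fibers \emph{$\ga$-lines}, and put $s_\ga\cdot Y=\pi_\ga^{-1}\pi_\ga(Y)$. Define an operator on formal linear combinations of orbit closures by
\[ \partial_\ga Y=d\,(s_\ga\cdot Y). \]
Here $d=0$ if $s_\ga\cdot Y=Y$, $d=2$ if $\ga$ is non-compact imaginary of type II for $Y$, and $d=1$ otherwise. Then $[\partial_\ga Y]=\partial_\ga[Y]$, where $\partial_\ga f=(f-s_\ga f)/\ga$ \cite[\S1.4]{Wy}. Define $\partial_w$ by a reduced word for $w$, and let $v(Y)=[Y]|_1$, extended linearly. Since $(\partial_w[X^u])|_1$ is $1$ if $u=w$ and $0$ otherwise,
\begin{equation}\label{eq:expansion}
c_w(Y)=v(\partial_wY).
\end{equation}
This is the reduction used in \cite{CFXY}. As $\partial_wY$ is zero or a power of $2$ times an orbit closure, it remains to compute $v$.

\section{Arbitrary Symmetric Pairs}

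In this section and the next, $K$ is connected. For disconnected $K$ one adds the formulas for the irreducible components of $Y$.

\subsection{A Chevalley formula}
Choose $gB$ in the dense orbit $Q$ of $Y$ with $gTg^{-1}$ stable under $\theta$. Transporting $\theta$ by $g$ gives an involution $\theta_Y$ of $T$. Put
\[ \Inv(Y)=\{\gamma>0\mid\theta_Y\gamma<0\},\qquad
\chi_Y=\delta-\theta_Y\delta=\sum_{\gamma\in\Inv(Y)}\gamma. \]
We use the following facts from \cite{RS1,RS2}. The orbit $Q$ is closed if and only if $\Inv(Y)$ is empty. If $\ga\in\Inv(Y)$ is simple and $\theta_Y\ga\ne-\ga$, then $\pi_\ga^{-1}\pi_\ga(Q)$ consists of $Q$ and one smaller orbit. The closure $Y^-$ of the latter satisfies $\partial_\ga Y^-=Y$ and $\theta_{Y^-}=s_\ga\theta_Ys_\ga$. If instead $\theta_Y\ga=-\ga$, there are one or two orbit closures $Y'\neq Y$ with $s_\ga\cdot Y'=Y$, and they satisfy $\theta_{Y'}=s_\ga\theta_Y$.

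Descending by steps of the first kind for as long as possible, as in \cite{Sp}, we write
\[ Y=\partial_{\ga_1}\cdots\partial_{\ga_l}Y_0, \]
where $\theta_{Y_0}\ga=-\ga$ for every simple $\ga\in\Inv(Y_0)$. Let $J$ be the set of these simple roots. For $\ga\in J$, let $D_\ga$ be the sum of the $Y'\ne Y_0$ with $s_\ga\cdot Y'=Y_0$. Put $w=s_{\ga_1}\cdots s_{\ga_l}$ and $\gamma_i=s_{\ga_1}\cdots s_{\ga_{i-1}}\ga_i$, and define integers $m(Y,Y')$ by
\begin{equation}\label{eq:m}
\sum_{Y'}m(Y,Y')Y'=\sum_{i=1}^l\pair{\chi_Y}{\gamma_i^\vee}\,
\partial_{\ga_1}\cdots\widehat{\partial_{\ga_i}}\cdots\partial_{\ga_l}Y_0
+\sum_{\ga\in J}\pair{\delta}{w\ga^\vee}\,\partial_{\ga_1}\cdots\partial_{\ga_l}D_\ga .
\end{equation}
Write $Y\gtrdot Y'$ if $Y'$ is an orbit closure of codimension one in $Y$.

\begin{prop}\label{prop:chev}
We have $m(Y,Y')>0$ if $Y\gtrdot Y'$, and $m(Y,Y')=0$ otherwise. Moreover,
\[ \chi_Y\,[Y]=\sum_{Y'}m(Y,Y')[Y']\qquad\text{in }H_K^*(X). \]
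\end{prop}

\begin{proof}
We begin with $Y_0$, represented by $gB$. The involution $\theta_{Y_0}$ is $-1$ on $J$ and sends the other simple roots to positive roots. It therefore preserves the set of positive roots outside the span of $J$. So $gP_Jg^{-1}$ is $\theta$-stable, and its $K$-orbit in $G/P_J$ is closed. Since $\theta$ negates the roots of the Levi factor, $K\cdot gB$ is open in the preimage of this closed orbit. Thus $Y_0$ is that preimage, and is smooth.

Let $Y_0\gtrdot Y'$. Then $Y'$ is not a union of fibers over $G/P_J$, so $s_\ga\cdot Y'=Y_0$ for some $\ga\in J$. This $\ga$ is unique, because $\theta_{Y'}=s_\ga\theta_{Y_0}$. Hence each such $Y'$ occurs in exactly one $D_\ga$.

The weight $\mu=w^{-1}\chi_Y$ is negated by $\theta_{Y_0}$. A positive multiple $r\mu$ is therefore trivial on $T^{\theta_{Y_0}}$, and its line bundle has a $K$-invariant nowhere vanishing section over $K\cdot gB$. Restrict this section to the $\ga$-line through $gB$, for $\ga\in J$. We get a rational section of $\mathcal O(r\pair\mu{\ga^\vee})$ invariant under a maximal torus of $SL(2)$, so it has order $\frac r2\pair\mu{\ga^\vee}$ at both fixed points. At these points the line meets the dense orbits of $D_\ga$. It does so transversally, as these orbits are \'etale over their image under $\pi_\ga$. Hence
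\[ \mu[Y_0]=\sum_{\ga\in J}\tfrac12\pair\mu{\ga^\vee}[D_\ga]
=\sum_{\ga\in J}\pair\delta{w\ga^\vee}[D_\ga]. \]
Applying the identity $\lambda\,\partial_\ga f=\partial_\ga((s_\ga\lambda)f)+\pair\lambda{\ga^\vee}f$ a total of $l$ times now gives the formula for $\chi_Y[Y]$.

For positivity, consider one step $Y=\partial_\ga Y^-$. We have $\theta_{Y^-}\ga>0$. So if $\gamma\in\Inv(Y^-)$, then $\gamma\ne\ga$ and $\theta_{Y^-}\gamma\ne-\ga$, whence $s_\ga\gamma\in\Inv(Y)$. By induction, all $\gamma_i$ and all $w\ga$ with $\ga\in J$ lie in $\Inv(Y)$. The displayed coefficients in \eqref{eq:m} are thus positive.

Finally, $Y\setminus Q$ is the union of $Y^-$ and the varieties $s_\ga\cdot Y''$ with $Y''\subsetneq Y^-$. Its components of codimension one in $Y$ are therefore $Y^-$ and the $s_\ga\cdot Y''$ with $Y^-\gtrdot Y''$ and $\partial_\ga Y''\neq0$. By induction, these are exactly the orbit closures occurring in \eqref{eq:m}.
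\end{proof}

\subsection{Formulas for the restrictions}
Let $Z=K\cdot1B$. The product of the weights normal to $Z$ at $1B$ is $e=\prod\rho(\beta)$. Here $\beta$ runs over the positive non-compact imaginary roots and over one root from each pair $\{\beta,\theta\beta\}$ of positive complex roots.

\begin{theorem}\label{thm:chains}
For every symmetric pair and every orbit closure $Y$,
\[ v(Y)=e\sum_{Y=Y^0\gtrdot Y^1\gtrdot\cdots\gtrdot Y^r=Z}\ \prod_{i=0}^{r-1}
\frac{m(Y^i,Y^{i+1})}{\rho(\chi_{Y^i})}. \]
\end{theorem}

\begin{proof}
We have $v(Z)=e$, and $v$ vanishes on the other closed orbits. If the dense orbit of $Y$ is not closed, then $\rho(\chi_Y)\ne0$. Restrict the identity of Proposition \ref{prop:chev} to $1B$, divide by $\rho(\chi_Y)$, and use induction on dimension.
\end{proof}

Sums of this shape, taken over chains of fixed points, appear in \cite{GT,Kn}.

\subsection{Example}
Let $G=G_2$, with the short simple root $\ga$ compact and the long simple root $\beta$ non-compact. Then $e=\beta(\ga+\beta)(2\ga+\beta)(3\ga+\beta)$. For $Y'=s_\beta\cdot Z$ we have $\chi_{Y'}=\beta$ and $m(Y',Z)=1$. For $Y=s_\ga\cdot Y'$ we have $\chi_Y=2(3\ga+\beta)$ and $m(Y,Y')=6$. The only chain is $Y\gtrdot Y'\gtrdot Z$, so $v(Y)=3(\ga+\beta)(2\ga+\beta)$.

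\section{Pairs of Hermitian Type}

Given a reduced word $s_{\ga_1}\cdots s_{\ga_l}$, write $w_k=s_{\ga_1}\cdots s_{\ga_k}$ and $\beta_k=\rho(w_{k-1}\ga_k)$. Each $\beta_k$ is a restricted positive root. The definition of $\partial_\ga$ gives
\begin{equation}\label{eq:step}
f|_{w_{k-1}}=\big((1+\beta_k\partial_{\ga_k})f\big)\big|_{w_k},
\end{equation}
the identity behind the formula of \cite{AJS,Bi} for Schubert classes.

\subsection{Formulas in the Hermitian case}
Say that $(G,K)$ is \emph{of Hermitian type} if all roots are imaginary, and some $h\in\frt$ takes the value $0$ on the compact roots and $\pm1$ on the others. Choose $B$ so that $h$ is dominant. Let $P\supseteq K$ be the parabolic subgroup whose roots are those nonnegative on $h$. We use the stratification of $X$ by $P$-orbits, as in \cite{RS2,GM}.

Take a reduced word for the longest of the minimal representatives of $W_K\backslash W$, and put $C_k=Pw_kB/B$. Then $C_0$ is open, and $C_l$ is a closed $K$-orbit. The union $C_{k-1}\cup C_k$ is a smooth $\mathbb P^1$-bundle whose fibers are $\ga_k$-lines. The divisor $C_k$ is a section of it, so its normal bundle has class $\ga_k$.

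If the dense orbit of $Y$ lies in $C_{k-1}$, define
\begin{equation}\label{eq:R}
R_kY=\sum_{Y'}m(Y,Y')\,\frac{\pair{\ga_k}{\eta_{Y'}}}{\pair{\chi_Y}{\eta_{Y'}}}\;Y',
\qquad\eta_{Y'}=\delta^\vee+\theta_{Y'}\delta^\vee .
\end{equation}
The sum is over those $Y'\lessdot Y$ whose dense orbit lies in $C_k$.

\begin{theorem}\label{thm:herm}
The coefficients in \eqref{eq:R} are positive integers. If $Y$ misses $C_0$, then $v(Y)=0$. Otherwise,
\[ R_l(1+\beta_l\partial_{\ga_l})\cdots R_1(1+\beta_1\partial_{\ga_1})\,Y=v(Y)\,C_l . \]
\end{theorem}

\begin{proof}
Suppose the dense orbit of $Y$ lies in $C_{k-1}$. Inside $C_{k-1}\cup C_k$, the variety $Y$ meets the divisor $C_k$ properly, in a cycle $\sum r(Y')Y'$ with positive integer coefficients. Fix $Y'$, represented by $gB$, and write $\eta=\eta_{Y'}$. The one-parameter subgroup in the direction $\operatorname{Ad}(g)\eta$ lies in $K$ and fixes $gB$. Restrict this intersection formula and Proposition \ref{prop:chev} to $gB$, equivariantly for this subgroup. We get
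\[ \pair{\ga_k}\eta\,[Y]|_{gB}=r(Y')\,[Y']|_{gB},\qquad
\pair{\chi_Y}\eta\,[Y]|_{gB}=m(Y,Y')\,[Y']|_{gB}. \]
The weights normal to $Y'$ have the form $\pair\gamma\eta$ with $\gamma>0$ and $\theta_{Y'}\gamma>0$, so $[Y']|_{gB}\ne0$. Both right-hand sides are thus nonzero. Dividing shows that $r(Y')$ is the coefficient in \eqref{eq:R}. So $R_k$ is intersection with $C_k$.

For a cycle in $C_k$, let $v_k$ be the restriction at $w_k$ of its class in $H_S^*(C_k)$. Identity \eqref{eq:step} holds on the $\mathbb P^1$-bundle $C_{k-1}\cup C_k$, and there it reads
\[ v_{k-1}(Y)=v_k\big(R_k(1+\beta_k\partial_{\ga_k})Y\big). \]
Since $v_0=v$ and $v_l(C_l)=1$, the theorem follows.
\end{proof}

Each step is an analogue of the geometric vertex decomposition of \cite{KMY}.

\subsection{Pairs of unequal rank}
For a general pair, let $L$ be the centralizer of $\frt^{-\theta}$. Its roots are the imaginary roots. Choose a generic real $\xi\in\frt^{-\theta}$. Let $w\in W$ carry the positive roots to the roots positive on $\xi$ together with the positive imaginary roots. Then $X_L=LwB/B$ is the flag variety of $L$, with base point $wB$. Let $v_L$ be restriction at this point. Let $\operatorname{res}Y$ be the sum of the $(L^\theta)^0$-orbit closures on $X_L$ whose dense orbits lie in the dense orbit of $Y$.

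\begin{theorem}\label{thm:unequal}
For a reduced word $s_{\ga_1}\cdots s_{\ga_l}$ of $w$,
\[ v(Y)=v_L\big(\operatorname{res}\,(1+\beta_l\partial_{\ga_l})\cdots(1+\beta_1\partial_{\ga_1})Y\big). \]
\end{theorem}

\begin{proof}
The parabolic subgroup $L\cdot wBw^{-1}$ is opposite to its image under $\theta$. Its Lie algebra and that of $K$ therefore span $\operatorname{Lie}(G)$, so the action map $K\times X_L\to X$ is smooth. Hence $[Y]$ restricts to $[\operatorname{res}Y]$ on $X_L$. Now apply \eqref{eq:step} repeatedly.
\end{proof}

Suppose that $(L,(L^\theta)^0)$ is of Hermitian type. We may take $h\in\frs$, and define $B$ by a regular element of $\frs$ close to $h$. Then Theorem \ref{thm:herm} computes $v_L$, and we obtain a positive rule for $v$. This covers the following pairs:
\begin{itemize}
\item $(SL(n),SO(n))$, where the imaginary roots form a sum of copies of $A_1$;
\item $(SL(2n),Sp(2n))$, $(SO(2n),SO(2n-1))$ and $(E_6,F_4)$, where they are all compact;
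\item $(SO(2n),SO(3)\times SO(2n-3))$, where they are the roots of the Hermitian pair $(SO(2n-2),SO(2)\times SO(2n-4))$.
\end{itemize}

\subsection{Example}
For $(Sp(4),GL(2))$ the word is $s_2s_1s_2$, and $(\beta_1,\beta_2,\beta_3)=(2x_1,x_1+x_2,2x_2)$. Starting from the clan $(1,+,-,1)$, the three steps of Theorem \ref{thm:herm} give
\[ (1,1,2,2)+\beta_1(1,-,+,1),\quad (-,+,-,+)+\beta_1(-,1,1,+),\quad(\beta_3+\beta_1)(-,-,+,+). \]
So $v=2x_1+2x_2$. This agrees with the representative $x_1+x_2+y_1+y_2$ of \cite[Appendix B]{Wy}.

\section{$K\cong S(O(p)\times O(q))$ in Type $B$, and $K\cong Sp\times Sp$}

Let $V=\mathbb C^N$ carry a nondegenerate form, either symmetric with $N=2n+1$ or skew with $N=2n$. Let $K$ be the stabilizer in $SO(V)$ or $Sp(V)$ of both summands of an orthogonal splitting $V=V_+\oplus V_-$. In this section $p=\dim V_+$ and $\bar m=N+1-m$. The points of $X$ are the flags $F_\bullet$ with $F_{N-m}=F_m^\perp$. Put $y_m=-c_1(F_m/F_{m-1})$. Then $y_{\bar m}=-y_m$, and for $j>1$ the weight $y_1-y_j$ is a positive root or twice one.

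\subsection{Parametrization of $K\backslash X$}
A \emph{configuration} $(i,\sigma)$ consists of integers $i_1\le\dots\le i_p\le N$ and an involution $\sigma\in S_p$, without fixed points in the skew case, such that
\[ i_a+i_{\sigma(a)}>N\qquad\text{for all }a. \]
We think of $a$ as a particle at position $i_a$, with \emph{partner} $\sigma(a)$. Particles $a,b$, possibly equal, \emph{face} each other if $i_a+i_b=N+1$. A particle facing its partner is a \emph{plus}. The configuration is \emph{regular} if the positions are distinct and facing particles are always partners. We write $i-\eps_a$ for the result of lowering $i_a$ by one.

The $K$-orbits are indexed by symmetric clans, with no matched pair $\{m,\bar m\}$ in the skew case \cite{MO,Wy}. These clans correspond bijectively to regular configurations. Put $+$ at the position of each plus. For each other particle $a$, match $\overline{i_{\sigma(a)}}$ with $i_a$. Put $-$ in the remaining positions. Thus particles occupy the $+$ signs and the right ends of matched pairs, which are the jumps of $V_+\cap F_\bullet$.

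\subsection{Formulas for the orbit closures}
Consider symmetric (respectively, skew) $p\times p$ matrices, with the entry $(a,b)$ given weight $u_a+u_b$. Let $Z_\sigma$ be the closure of the set of those having the same northwest ranks as the permutation matrix of $\sigma$. Its class $f_\sigma(u)$ is the polynomial of Wyser and Yong \cite{WY2,MP1}. We need two known facts.

\medskip\noindent
\textbf{Fact 1} \cite{WY2,HMP1}. Let $s=(a,a+1)$, and let $\partial_a$ be the divided difference in $u_a,u_{a+1}$. If $\sigma(a)<\sigma(a+1)$, then $\partial_af_\sigma=0$. If $\sigma(a)=a+1$, then $\partial_af_\sigma$ is $2f_{s\sigma}$ in the symmetric case and $0$ in the skew case. Otherwise, $\partial_af_\sigma=f_{s\sigma s}$.

\medskip\noindent
\textbf{Fact 2} (the transition formulas of \cite{HMP1}, with the covering relations of \cite{In}). Suppose that $(a,b)$ is the only point of the graph of $\sigma$ in $[1,a]\times[1,b]$. Then the divisor of the entry $(a,b)$ on $Z_\sigma$ is $\sum n(\tau)Z_\tau$, plus components consisting of singular matrices. The $\tau$ are obtained by altering the cycle $\{a,b\}$, written first, and one other cycle, as follows:
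\[
\begin{array}{c|c|c|c|c}
&\sigma&\tau&\text{corners}&n(\tau)\\\hline
\mathrm{i}&(1)(2)&(1,2)&(1,1),\ (2,2)&1\\
\mathrm{ii}&(1)(2,3)&(1,3)(2)&(1,1),\ (2,3)&2\\
\mathrm{iii}&(1,2)(3)&(1,3)(2)&(1,2),\ (3,3)&1\\
\mathrm{iv}&(1,2)(3,4)&(1,3)(2,4)&(1,2),\ (4,3)&1\\
\mathrm{v}&(1,2)(3,4)&(1,4)(2)(3)&(1,2),\ (3,4)&2\\
\mathrm{vi}&(1,3)(2,4)&(1,4)(2,3)&(1,3),\ (2,4)&1
\end{array}
\]
Here $1,2,\dots$ stand for indices $a_1<a_2<\cdots$. The open rectangle with the listed corners must contain no point of the graph of $\sigma$. Only rows iv and vi occur in the skew case.

\medskip
For a configuration $(i,\sigma)$, the entries $(a,b)$ with $i_a+i_b\le N$ vanish on $Z_\sigma$. So $f_\sigma$ is divisible by the product $E_i$ of their weights, taken over $a\le b$ (over $a<b$ in the skew case). Define
\[ P(i,\sigma)=\frac{f_\sigma}{E_i}\prod_{a=1}^p\prod_{m>i_a}(u_a-y_m). \]
We regard this as a class on $X\times Fl(V_+)$, with $u_a=-c_1(U_a/U_{a-1})$ for the tautological flag $U_\bullet$. Pushforward to $X$ is
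\[ \int f=\sum_{\pi\in S_p}\pi\Big(f\Big/\prod_{a<b}(u_a-u_b)\Big), \]
with the $u_a$ then set equal to the weights of $V_+$.

The double product in $P(i,\sigma)$ is the class of $\Omega_i=\{U_a\subseteq F_{i_a}\text{ for all }a\}$. Indeed, fixing $F_\bullet$ and letting $V_+$ vary identifies $\Omega_i$ with an open part of a smooth Schubert variety of flags $U_1\subset\dots\subset U_p\subseteq V$, as in \cite{KL}.

\begin{lemma}\label{lem:moves}
Let $(i,\sigma)$ be a configuration, and let $a$ be the first particle at position $m$.
\begin{enumerate}
\item If $\bar m$ is empty, then $(u_a-y_m)P(i,\sigma)=P(i-\eps_a,\sigma)$.
\item If $(i,\sigma)$ is regular and $a$ is a plus, then $(u_a-y_m)P(i,\sigma)=\sum n(\tau)P(i-\eps_a,\tau)$, with $\tau$ as in Fact 2 for $b=\sigma(a)$.
\item If the positions are distinct and $a$ faces $b\ne\sigma(a)$, then $P(i,\sigma)=P(i-\eps_a,\sigma)+P(i-\eps_b,\sigma)$.
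\item Let $i_{a+1}=m$, and let $g$ be symmetric in $u_a,u_{a+1}$. If $\partial_af_\sigma=0$, then $\int gP(i,\sigma)=0$. If $\partial_af_\sigma=df_{\sigma'}\neq0$ and $\bar m$ is empty, then $\int gP(i,\sigma)=d\int gP(i-\eps_a,\sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $E_{i-\eps_a}/E_i$ is the product of $u_a+u_b$ over the $b$ facing $a$. (In the symmetric case this uses that $N$ is odd.) This gives (1). It also gives (3), since $u_a+u_b=(u_a-y_m)+(u_b-y_{\bar m})$.

Part (2) follows from Fact 2 once the singular components are seen to contribute zero. Over $\Omega_{i-\eps_a}$, the Gram matrix of $U_\bullet$ lies in the linear space where the entries counted by $E_{i-\eps_a}$ vanish. It is nonsingular, so the class in this linear space of any singular component pulls back to zero.

For (4), write $P=P(i,\sigma)$. The operator $\int$ factors through $\partial_a$, so $\int gP=\int g\,(u_a-y_m)\partial_aP$. The quotient $P/f_\sigma$ is symmetric in $u_a,u_{a+1}$, so we may conclude by (1).
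\end{proof}

\begin{theorem}\label{thm:closed}
If $Y$ has the regular configuration $(i,\sigma)$, then $[Y]=\int P(i,\sigma)$.
\end{theorem}

\begin{proof}
Suppose that $Y$ is a closed orbit. Then every particle is a plus, $\sigma(a)=p+1-a$, and $f_\sigma=E_i$. So $P(i,\sigma)=[\Omega_i]$. Over $\Omega_i$ the Gram matrix vanishes above its antidiagonal, so its antidiagonal entries are nonzero. This forces $U_a\not\subseteq F_{i_a-1}$ for all $a$. Hence $U_a=V_+\cap F_{i_a}$, and $\Omega_i$ maps isomorphically onto $Y$.

It remains to show that the formula passes from $Y$ to $s_\ga\cdot Y\ne Y$. We go through the covering relations of the weak order, listed in \cite[\S3.1.2, \S4.1.2]{Wy}. Write $\mathsf L,\mathsf R$ for left and right ends of matched pairs.

Let $\ga=y_m-y_{m+1}$, with $m<n$, or with $m=n$ in the skew case. The only part of $P(i,\sigma)$ not fixed by $s_\ga$ consists of a factor $u_a-y_{m+1}$ for a particle at $m$, and a factor $u_b+y_m$ for a particle at $N-m$. (These are the same factor if $m=n$.) The operator $\partial_\ga$ sends either factor to $1$, and the product of two such factors to $u_a+u_b$. So $\partial_\ga P(i,\sigma)=P(i^+,\sigma)$, where $i^+$ raises these particles by one. There are two cases, according to the symbols in positions $m,m+1$.
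\begin{itemize}
\item For $(+,-)$, $(-,+)$, $(\mathsf R,-)$, $(-,\mathsf L)$ and $(\mathsf R,\mathsf L)$, the pair $(i^+,\sigma)$ is the regular configuration of $s_\ga\cdot Y$.
\item For $(\mathsf R,+)$, $(+,\mathsf L)$, $(\mathsf R,\mathsf R)$ and $(\mathsf L,\mathsf L)$, one position of $i^+$ is doubly occupied and its mirror image is empty. Lemma \ref{lem:moves}(4) yields the configuration of $s_\ga\cdot Y$. The factor is $2$ exactly when the two particles are partners, which is the type II case.
\end{itemize}

Finally, let $\ga=y_n$ in the symmetric case. A particle at $n$ contributes $u_a(u_a+y_n)$, and a particle at $n+1$ contributes $u_b+y_n$. Let $i^+$ move these particles to $n+2$. The central symbols are $(\mathsf R,-,\mathsf L)$, $(-,+,-)$, $(+,-,+)$ or $(\mathsf R,+,\mathsf L)$. In these four cases $\partial_\ga$ sends the contribution to $2u_a$, $2$, $2u_a$ and $2u_a(u_a+u_b)$. So $\partial_\ga P(i,\sigma)$ is $2P(i^+,\sigma)$ in the second case, and $P(i^+,\sigma)$ in the others. After applying Lemma \ref{lem:moves}(4) in the last two cases, we reach the configuration of $s_\ga\cdot Y$ with factors $1,2,2,1$. These are the factors in $\partial_\ga Y$.
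\end{proof}

\subsection{A Pieri rule}
Let $c(z)=\prod(z-\lambda)$, the product over the weights $\lambda$ of $V_-$. We now expand $c(z)[Y]$.

A \emph{state} $(i,\sigma;k,j)$ is a configuration together with integers $0\le k\le p$ and $0\le j\le N$ such that $i_k\le j$, where $i_0=0$. Start from $(i,\sigma;p,N)$, with $(i,\sigma)$ the configuration of $Y$. Repeatedly rewrite each state by the first of these rules that applies.
\begin{enumerate}
\item[(R1)] If $i_a=i_{a+1}$ with $a\ne k$, discard the state when $\partial_af_\sigma=0$. Otherwise write $\partial_af_\sigma=df_{\sigma'}$, and replace the state by $d\,(i-\eps_a,\sigma';k,j)$.
\item[(R2)] If the positions are distinct and $a$ faces $b\ne\sigma(a)$, replace the state by
\[ (i-\eps_a,\sigma;k,j)+(i-\eps_b,\sigma;k,j). \]
\item[(R3)] If $i_k<j$, replace the state by $(z-y_j)\,(i,\sigma;k,j-1)$.
\item[(R4)] If $i_k=j>0$, replace the state by
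\[ (i,\sigma;k-1,j-1)+\sum n(\tau)\,(i-\eps_k,\tau;k,j-1). \]
If $k$ is a plus, the sum is that of Fact 2 for $(k,\sigma(k))$. If not, it is the single term $\tau=\sigma$ with coefficient $1$.
\end{enumerate}
Each rule decreases $j+\sum i_a$, so the process stops. A \emph{path} is a sequence of choices of one term at each step, ending at a state to which no rule applies. Its \emph{weight} $\operatorname{wt}(z)$ is the product of the coefficients chosen. This is a power of $2$ times a product of factors $z-y_j$.

\begin{lemma}\label{lem:safe}
In every state reached, at most one position is occupied more than once, and then by two particles $a,a+1$. If the mirror image of this position is occupied, then $a\ne k$ and $\sigma(a)<\sigma(a+1)$.
\end{lemma}

\begin{proof}
Call the most recently lowered particle \emph{active}. We prove the lemma by induction on the number of steps, together with the following statement:
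\begin{quote}
$(*)$ The inactive particles have distinct positions, and inactive particles that face each other are partners.
\end{quote}
Given the lemma for earlier states, each rule preserves $(*)$. Indeed, a particle which ceases to be active in an irregular configuration is left alone at its position, facing no inactive particle. Also, the second cycle altered in Fact 2 contains no plus, since it has a point strictly southeast of $(a,b)$ or $(b,a)$.

By $(*)$, a repeated position $m$ holds an inactive particle $a$ and the active particle $a+1$. If $\bar m$ is occupied, then $a$ is a plus, and its partner is the first particle at a position $\ge\bar m$. Hence $\sigma(a)<\sigma(a+1)$. It remains to show that \emph{if $i_k=i_{k+1}$, then $k$ is not a plus}.

Consider the steps since the configuration was last regular. They began when (R4) lowered a particle $A$ from some position $j_0$. In following particles through these steps, we regard (R1) as exchanging the numbers of $a$ and $a+1$, so that the active particle overtakes the other one. Partners are then retained, except that two partners become their own partners when one overtakes the other. By Fact 1, a particle overtakes another only if they form an inversion of $\sigma$, and after the first step no new inversion is created. No new inactive plus is created either, since a particle that arrives at an empty position facing its partner makes the configuration regular.

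\emph{Case 1: $A$ was not a plus.} The first particle to arrive at $j_0$ or $\bar j_0$ finds both positions empty, and makes the configuration regular. Until then, $k$ is unchanged and $i_k<j_0<i_{k+1}$. So there is nothing to prove.

\emph{Case 2: $A$ was a plus.} Let $a$ be its number at that time, $b$ the number of its partner, and $\tau$ the involution chosen. Call a particle \emph{held} if it stays at positions $\ge j_0$ during the steps in question. A particle $g$ is held in each of these situations:
\begin{enumerate}
\item[(a)] $j_0\le\bar j_0$ and $g$ is its own partner. In this case $2i_g>N$.
\item[(b)] $\tau(g)\le b$. In this case its partner is at a position $\le\bar j_0$. If it ever meets its partner, then $j_0\le\bar j_0$, and (a) applies afterwards.
\item[(c)] $g>g'$ and $\tau(g)>\tau(g')$ for some held $g'$. In this case $g$ cannot overtake $g'$.
\end{enumerate}

We claim that every $g>a$ with $\tau(g)<\tau(a)$ is held. By (b), and by (c) with $g'=\tau(b)$, we need only consider points $(g,\tau(g))$ with
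\[ a<g<\tau(b),\qquad b<\tau(g)<\tau(a). \]
In every row of the table except ii, this rectangle or its transpose lies in the listed rectangle and contains none of the altered points. So there is no such $g$. In row ii we have $a=b$, so $j_0=\bar j_0$, and $a_2$ is held by (a). Any other point of the rectangle has both coordinates greater than $a_2$, because the listed rectangle and its transpose are empty. So (c) applies, and the claim follows.

Thus a particle arriving at the position of $A$ forms no inversion with $A$, and $A$ is never overtaken. The number of $A$ therefore stays at most $k$. Indeed, $k$ decreases only through the first term of (R4), when $i_k=i_{k+1}$, and if $A$ is particle $k$ at that moment, (R1) discards the result at once.

Consequently $i_k$ lies between the position of $A$ and $j_0-1$. The particle $A$ has visited all of these positions. Had one of them held an inactive plus, (R1) would have discarded the state when $A$ arrived there. So $k$ is not a plus when $i_k=i_{k+1}$.
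\end{proof}

By Lemma \ref{lem:safe}, each path $\omega$ ends with $j=k=0$ and a regular configuration. Let $Y_\omega$ be the corresponding orbit closure.

\begin{prop}\label{prop:pieri}
We have $c(z)[Y]=\sum_\omega\operatorname{wt}_\omega(z)\,[Y_\omega]$.
\end{prop}

\begin{proof}
Give the state $(i,\sigma;k,j)$ the value
\[ \int P(i,\sigma)\,\frac{\prod_{m\le j}(z-y_m)}{\prod_{a\le k}(z-u_a)}\ \in H_S^*(X)((z^{-1})). \]
By Theorem \ref{thm:closed}, the initial state has value $c(z)[Y]$, and the final state of $\omega$ has value $[Y_\omega]$. It suffices to see that each rule preserves values. Rule (R1) is part (4) of Lemma \ref{lem:moves}, rule (R2) is part (3), and (R3) is clear. For (R4), write $z-y_j=(z-u_k)+(u_k-y_j)$ and apply part (1) or (2). Lemma \ref{lem:safe} supplies the hypotheses of these parts.
\end{proof}

\subsection{Formulas for the restrictions}
Let $B$ be any $\theta$-stable Borel subgroup, fixing the flag $F^0_\bullet$. Exchanging the names of $V_+$ and $V_-$ if necessary, assume that $F^0_1\subseteq V_+$. The space $(F^0_1)^\perp/F^0_1$ inherits a form, a splitting and a flag. Let $v'$ be the function $v$ for this pair of smaller rank. In rank zero, $v=1$.

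\begin{theorem}\label{thm:BC}
If a path $\omega$ does not use {\rm(R3)} with $j=1$, then the clan of $Y_\omega$ has the form $(+,\gamma_\omega,+)$. Summing over these paths,
\[ v(Y)=\sum_\omega\operatorname{wt}_\omega(y_1)|_1\;v'(\gamma_\omega). \]
Iterating expresses $v(Y)$ as a sum of products of positive roots with positive integer coefficients.
\end{theorem}

\begin{proof}
Such a path uses (R4) with $j=1$, so it has a particle at position $1$. This particle is necessarily a plus, and cannot be lowered. This proves the first claim. All other paths have weight zero at $z=y_1$.

The locus $\{F_1\subseteq V_+\}$ is smooth, with normal bundle $\operatorname{Hom}(F_1,V_-)$, whose Euler class is $c(y_1)$. It is a $K$-homogeneous bundle over the variety of isotropic lines in $V_+$. The fiber over $F_1^0$ is the smaller flag variety, and $Y_\omega$ meets it in the orbit closure with clan $\gamma_\omega$. Hence $v(Y_\omega)=c(y_1)|_1\,v'(\gamma_\omega)$. Now set $z=y_1$ in Proposition \ref{prop:pieri}, restrict to $1B$, and cancel $c(y_1)|_1$, which is a product of roots.
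\end{proof}

Every pair of type $A$, $B$ or $C$ is either Hermitian, or one of $(SL(n),SO(n))$ and $(SL(2n),Sp(2n))$, or a pair of this section. This completes the proof of Theorem \ref{thm:main}.

\subsection{Example}
Take $(SO(7),S(O(4)\times O(3)))$ and the clan $(1,2,1,+,3,2,3)$. Then $i=(3,4,6,7)$ and $\sigma=(1,4)$. Five paths occur in Theorem \ref{thm:BC}. For the base flag with clan $(+,+,-,-,-,+,+)$, writing $x_m=y_m|_1$, they contribute as follows.
\[
\begin{array}{c|c|c}
\gamma_\omega&\operatorname{wt}_\omega(z)&v'(\gamma_\omega)\\\hline
(-,+,-,+,-)&1&0\\
(-,1,+,1,-)&z-y_3\ \text{ and }\ z+y_3&0\\
(1,1,-,2,2)&z+y_3&x_2(x_2+x_3)\\
(1,-,+,-,1)&(z+y_3)(z-y_2)&x_2+x_3
\end{array}
\]
The sum is $x_1(x_1+x_3)(x_2+x_3)$, in agreement with the table in \cite[Appendix B]{Wy}.

\section{Notes on the Remaining Pairs}\label{sec:rest}

For simple $G$, Theorem \ref{thm:main}(2) omits the pairs $(SO(p+q),S(O(p)\times O(q)))$ with $p+q$ even and $p,q\ge4$, and nine of the twelve exceptional pairs. In type $B$ it also does not separate the two components of a reducible orbit closure. In all these cases Theorem \ref{thm:chains} gives a formula without subtraction, but its terms have denominators, and we have not found a positive rule without them.

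\end{document}
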